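# Translation symmetry in BCS theory: a general criterion, monotone wells, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wu and Zhang proved that the spin-½ BCS functional on a large torus has a translation-invariant minimizer when the interaction satisfies $\hat v\le0$. We replace this sign condition by a spectral criterion that contains their theorem and allows triplet pairing. We verify the criterion at all temperatures for an explicit class of monotone wells, and we determine the infinite-volume free energy of every square well. We then show that the general statement is false: for a smooth, compactly supported, radial, attractive potential in three dimensions, translation symmetry is spontaneously broken.

## 1. Setting and results

Let $\Lambda=(\mathbb R/L\mathbb Z)^3$, $\Lambda^*=(2\pi/L)\mathbb Z^3$ and $\hat\varphi(k)=\int\varphi(x)e^{-ikx}dx$. Write
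$$\int_L f=L^{-3}\sum_{k\in\Lambda^*}f(k),\qquad \int_\infty f=(2\pi)^{-3}\int_{\mathbb R^3}f(k)\,dk .$$
Functions of $k$ act as Fourier multipliers. For matrices, $|\cdot|$ is the Hilbert–Schmidt norm. The Pauli matrices are $\sigma_a$, and $J=i\sigma_2$.

Let $\xi(k)$ be the dispersion relation minus the chemical potential, and let $V$ be half the periodization of the interaction $v$. A *state* is an operator
$$M=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix},\qquad 0\le M\le1,\quad \alpha^T=-\alpha,\quad \operatorname{Tr}(1+|\xi|)\gamma<\infty,$$
where $\gamma,\alpha$ act on $L^2(\Lambda;\mathbb C^2)$. Its free energy at temperature $T\ge0$ is
$$F_L(M)=\operatorname{Tr}\xi\gamma+T\operatorname{Tr}M\ln M+\iint V(x-y)|\alpha(x,y)|^2\,dx\,dy .$$
This is the functional $-L^3P^L$ of [1], written with complex conjugation in position space.

We call a state

- *translation invariant* if $\gamma$ and $\alpha$ are Fourier multipliers;
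- *single-momentum* if $\alpha(x,y)=\alpha_q(x-y)e^{iqy}$ for one $q\in\Lambda^*$, which includes the translation-invariant and Fulde–Ferrell states;
- *singlet* (that is, $SU(2)$ invariant) if $\gamma=\gamma^s\otimes1$ and $\alpha=\alpha^s\otimes J$.

Let $e_L$ be the infimum of $L^{-3}F_L$ over all states. Let $e_L^{\rm ti}$, $e_L^{\rm one}$, $e_L^{\rm sing}$ be the infima over these three classes.

### Previous results

Chen, Wu and Zhang [1, Theorem 1.7] assume that $v$ is radial, $\hat v\le0$ and $\hat v(0)<0$. For large $L$ and $T<T_c$, they prove that the minimizer is unique up to a phase, translation invariant and singlet. They also prove uniqueness of the positive gap function and its convergence as $L\to\infty$. Uniqueness among translation-invariant states on $\mathbb R^3$ under this sign condition is in [6, 7].

For the periodic singlet functional, translation invariance for $\hat v\le0$ goes back to Frank, Hainzl, Seiringer and Solovej [2, 3]. Without the sign condition, the best result I know is due to Deuchert, Geisinger, Hainzl and Loss [4]. It covers radial potentials in an interval of temperatures below $T_c$, and in three dimensions it requires a nondegenerate $s$-wave instability.

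Whether minimizers are always translation invariant has remained open; see [4] and Roos [5]. Modulated pairing is known in other models, for instance with spin imbalance or flat bands [8, 9]. I know of no previous example for $F_L$ with $\xi=k^2-\mu$.

### New results

For a bounded function $\rho(k)\ge0$, put
$$E=\sqrt{\xi^2+\rho},\qquad K=E\coth\frac E{2T},\qquad g=\frac12\Big(1-\frac\xi K\Big),\qquad n=\frac{\rho}{4K^2},\tag{1}$$
with $K=E$ at $T=0$. We call $\rho$ a *profile* if $K>0$ almost everywhere and $\int_LKn<\infty$. A profile is *stable* if
$$K+V\ge0\quad\text{and}\quad n=\sum_j|\hat\varphi_j|^2\ \text{ for some }\varphi_j\in N:=\ker(K+V).$$
Here $K+V$ acts on scalar functions. The functions $\Delta_j=2K\hat\varphi_j$ then solve the BCS gap equation with the common dispersion $E^2=\xi^2+\sum_j|\Delta_j|^2$. Let $d_+$ and $d_-$ be the dimensions of the even and odd parts of $N$.

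**Theorem 1 (general criterion).** Fix $L<\infty$. Let $\xi$ be real and even, with $\xi\ge c|k|^d-C$ for some $c,d>0$. Let $V\in L^1$ be real and even, with $(1+|\xi|)^{-1/2}|V|(1+|\xi|)^{-1/2}$ compact. Assume $T>0$, or $T=0$ and $\hat v(0)<0$.

1. There is exactly one stable profile.
2. If $d_+\le1$ and $d_-\le3$, then $F_L$ has a translation-invariant minimizer. If moreover $\xi=k^2-\mu$ and $v$ is bounded and supported in $|x|\le R<L/2$, then every minimizer is translation invariant.
3. If $d_+\le1$ and $d_-=0$, the minimizer is unique up to a phase of $\alpha$, translation invariant and singlet. This holds whenever $\hat v\le0$ and $\{k\in\Lambda^*:\hat v(k)<0\}$ generates $\Lambda^*$.

The assumptions of [1] imply the compactness hypothesis, by Sobolev embedding. For large $L$ they also imply the last condition in part 3. So Theorem 1 contains [1, Theorem 1.7].

**Theorem 2 (wells, all temperatures).** Let $\xi=k^2-\mu$ with $\mu>0$, and let $T\ge0$. Let $v=-2U$, where $U\ge0$ is radial and supported in $|x|\le R$, and $0<u:=\sup U<\infty$.

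(a) Suppose $U$ is strictly decreasing on $[0,R]$ and
$$uR^2<\pi\qquad\text{or}\qquad\mu>u+u^2R^2.\tag{2}$$
Then for all large $L$, minimizers of $F_L$ exist and all of them are translation invariant.

(b) In case (a), and also for the square well $U=u1_{|x|\le R}$ with arbitrary $u,R,\mu$, the limits of $e_L$ and $e_L^{\rm ti}$ as $L\to\infty$ exist and are equal.

An example for (a) is $U=u(1-|x|^2/R^2)_+$, whose Fourier transform changes sign.

**Theorem 3 (symmetry breaking).** There are a radial function $0\le U\in C_c^\infty(\mathbb R^3)$ and a constant $c>0$ with the following property. For any sufficiently large $\kappa$, take $\xi=k^2-\kappa^2$ and $v=-4\kappa U$. Then there are $T_0>0$ and $L_0$ such that
$$e_L^{\rm sing}\le e_L^{\rm one}-c\kappa^3\qquad(0\le T\le T_0,\ L\ge L_0).$$

Thus no minimizer is translation invariant, even up to a gauge transformation, and the energy difference is proportional to the volume. This holds both for the full functional and for its restriction to singlet states. The constants in Theorem 3 are not explicit. As in [1], all results concern the BCS functional, which omits the direct and exchange terms.

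The use of the positivity of $K+V$ follows [2, 3]. Related convexity arguments appear in [6, 10]. The triplet states are of Balian–Werthamer type [11], and realizing a positive matrix by anticommuting operators is an idea of Tsirelson [12].

## 2. A lower bound

Define $\mathsf S$ on $[0,\frac14]$ by $\mathsf S(\lambda-\lambda^2)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$. Then
$$\mathsf S'(z)=\frac{2\operatorname{artanh}\sqrt{1-4z}}{\sqrt{1-4z}},$$
so $\mathsf S$ is increasing and strictly concave.

Given a profile, let $\nu=g-g^2-n=\frac14(1-E^2/K^2)$. For $T>0$ we have $T\mathsf S'(\nu)=K$, and for $T=0$ we have $\nu=0$. Hence
$$b_k(z):=K(z-\nu)-T\big(\mathsf S(z)-\mathsf S(\nu)\big)\ge0,$$
with equality only at $z=\nu(k)$. Put
$$\mathcal D_L(\rho)=2\int_L\big(K\nu-T\mathsf S(\nu)-Kg^2\big).$$
This converges, because $g\le2(n+\nu)$ for large $k$ and $\nu$ decays exponentially in $\xi$.

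For a state, expand $\alpha(x,y)=\sum_q\alpha_q(x-y)e^{iqy}$ and set $Y=\gamma-\gamma^2-\alpha\alpha^*$. Subscripts $k\sigma$ denote diagonal entries in the plane-wave basis.

**Lemma 4.** For every profile and every state,
$$F_L(M)\ge L^3\mathcal D_L(\rho)+\|K^{1/2}(\gamma-g)\|_2^2+\sum_{k,\sigma}b_k(Y_{k\sigma})+L^3\sum_q\langle\alpha_q,(K+V)\alpha_q\rangle.\tag{3}$$
Equality holds if $T=0$.

Suppose $\rho$ is even. Call $A=A_0+\sum_aA_a\sigma_a$ *adapted* if $A_0(k)$ is even, $A_1,A_2,A_3$ are odd, and $AA^*=n$. Then $\gamma=g$, $\alpha=AJ$ is a translation-invariant state, and
$$L^{-3}F_L(M)=\mathcal D_L(\rho)+\langle\check A,(K+V)\check A\rangle,\tag{4}$$
where $\check A$ is the inverse Fourier transform.

*Proof.* The diagonal blocks of $M-M^2$ are $Y$ and $\bar Y$, so $0\le Y\le\frac14$. The operators $M$ and $1-M$ are antiunitarily equivalent. Jensen's inequality therefore gives
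$$-\operatorname{Tr}M\ln M=\tfrac12\operatorname{Tr}\mathsf S(M-M^2)\le\sum_{k,\sigma}\mathsf S(Y_{k\sigma}).\tag{5}$$
Since $\xi=K(1-2g)$,
$$\operatorname{Tr}\xi\gamma=\|K^{1/2}(\gamma-g)\|_2^2-\operatorname{Tr}Kg^2+\operatorname{Tr}KY+\operatorname{Tr}K\alpha\alpha^*.$$
By Parseval's identity in $y$, the last term plus the interaction equals the last sum in (3). This proves (3).

For adapted $A$, the parity conditions give $\alpha^T=-\alpha$. Also $M-M^2=\nu\ge0$ is a scalar multiplier. So $M$ is a state and (5) is an equality, which gives (4). ∎

Suppose $\xi$ is quadratic and $v$ is bounded with compact support. Then (5), together with $Y_{k\sigma}\le\gamma_{k\sigma}-\gamma_{k\sigma}^2$ and $\|\alpha\|_2^2\le\operatorname{Tr}\gamma$, gives
$$F_L(M)\ge\operatorname{Tr}\gamma-CL^3,\tag{6}$$
with $C$ independent of large $L$.

## 3. Proof of Theorem 1

We prove part 1 also for $L=\infty$ in the setting of Theorem 2.

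**Uniqueness.** At each $k$, $K$ is strictly increasing in $\rho$ and $n$ is nondecreasing. For two stable profiles,
$$0\le\sum_j\langle\varphi_j,(K'+V)\varphi_j\rangle+\sum_j\langle\varphi'_j,(K+V)\varphi'_j\rangle=-\int_L(K-K')(n-n')\le0.$$
So all $\varphi_j,\varphi_j'$ lie in both kernels, and $K=K'$ wherever $n+n'>0$. Elsewhere $\rho=\rho'=0$. Thus $\rho=\rho'$. In particular the stable profile is even, and for $L=\infty$ it is radial.

**Existence.** Call $k$ *exceptional* if $T=0=\xi(k)$. For any other $k$, the map $\rho\mapsto n$ is an increasing bijection from $[0,\infty)$ to $[0,\frac14)$. So $K=\mathcal K(k,n)\ge|\xi|$, where $\mathcal K$ increases in $n$ and $\mathcal K(k,\frac14)=\infty$. Let $\Phi(k,n)=\int_0^n\mathcal K(k,z)dz$, and let $\Phi=0$ at exceptional points.

For a positive operator $\varrho=\sum_j|\varphi_j\rangle\langle\varphi_j|$ on scalar functions, let $n_\varrho=\sum_j|\hat\varphi_j|^2$. We minimize the convex functional
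$$\mathcal R(\varrho)=\int_L\Phi(k,n_\varrho)+\operatorname{Tr}V\varrho$$
subject to $n_\varrho\le\frac14$ and $\operatorname{Tr}(1+|\xi|)\varrho<\infty$.

Compactness gives $|V|\le\frac14|\xi|+C$. With $n_\varrho\le\frac14$, this yields $\mathcal R\ge\frac12\operatorname{Tr}(1+|\xi|)\varrho-C'$. Along a minimizing sequence $\varrho_i$, we may therefore assume that $(1+|\xi|)^{1/2}\varrho_i(1+|\xi|)^{1/2}$ converges weak-$*$ in the trace class. Let $\varrho$ be the corresponding limit.

The potential term converges by compactness. Fatou's lemma gives $\int_Lmn_\varrho\le\liminf\int_Lmn_{\varrho_i}$ for bounded $m\ge0$, so $n_\varrho\le\frac14$. On bounded sets of momenta, bound $\Phi$ from below by its tangent at $\min(n_\varrho,\frac14-\eta)$. Monotone convergence then gives lower semicontinuity of $\int_L\Phi$. So $\varrho$ is a minimizer. Write $n=n_\varrho$ and $K=\mathcal K(k,n)$.

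The exceptional set is null if $L=\infty$ and finite otherwise. In the finite case, the constraints at these points are strictly satisfied by $\varrho=0$. The Kuhn–Tucker theorem lets us replace them by terms $L^{-3}K(k)n(k)$ in $\mathcal R$, with multipliers $K(k)\ge0$ satisfying $K(k)(n(k)-\frac14)=0$.

Now make two variations, with $\lambda\downarrow0$.

- The variation $(1-\lambda)\varrho$ gives $\int_LKn+\operatorname{Tr}V\varrho\le0$. In particular $K<\infty$ almost everywhere.
- The variation $\varrho+\lambda|\varphi\rangle\langle\varphi|$ gives $\langle\varphi,(K+V)\varphi\rangle\ge0$. Here $\hat\varphi$ is bounded with bounded support, and $n$ stays away from $\frac14$ on the nonexceptional part of that support. Such $\varphi$ form a form core.

Hence $K+V\ge0$ and every $\varphi_j$ lies in $N$. At an exceptional lattice point, testing with a plane wave gives $K(k)\ge-\hat v(0)/(2L^3)>0$, so $n(k)=\frac14$ there. Therefore (1) holds with
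$$\rho:=4K^2n=4\sum_j|\widehat{V\varphi_j}|^2\le4\|V\|_1\operatorname{Tr}|V|\varrho .\tag{7}$$
This proves part 1.

**Part 2.** The operator $K+V$ is real in momentum space and commutes with parity. Split each $\hat\varphi_j$ into real and imaginary parts, and then into even and odd parts. Since $n$ is even, this preserves $\sum_j|\hat\varphi_j|^2$. Diagonalizing in each parity sector gives
$$n=\hat\varphi_0^2+\hat\varphi_1^2+\hat\varphi_2^2+\hat\varphi_3^2,\qquad\varphi_a\in N,$$
where all $\hat\varphi_a$ are real, $\hat\varphi_0$ is even, and the others are odd. Some may vanish. Then $A=\hat\varphi_0+i\sum_{a=1}^3\hat\varphi_a\sigma_a$ is adapted. By (3) and (4), it gives a minimizer, and $e_L=\mathcal D_L(\rho)$.

By (3), every minimizer has $\gamma=g$ and $Y_{k\sigma}=\nu(k)$, and all entries of all $\alpha_q$ lie in $N$. Antisymmetry reads $e^{-iqx}\alpha_q(x)=-\alpha_q(-x)^T$. So each entry $\varphi$ of $\alpha_q$ satisfies
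$$\varphi\in N\quad\text{and}\quad e^{-iqx}\varphi\in N.\tag{8}$$

Now assume the additional hypotheses, and let $q\ne0$. Subtracting the two equations in (8) gives $(K(k)-K(k-q))\hat\varphi(k)=0$. Since $K=k^2+O(1)$, the Fourier transform of $V\varphi=-K\varphi$ is supported in a slab $|k\cdot q|\le C$. Every mollification of $V\varphi$ is therefore analytic along lines of direction $q$. Each such line leaves the ball $|x|\le R$, outside which $V\varphi=0$. So $V\varphi=0$, and hence $\varphi=0$.

**Part 3.** If $\dim N\le1$, then (8) forces $\alpha_q=0$ for $q\ne0$. As $N$ is even, antisymmetry gives $\alpha_0=\varphi J$ with $\varphi\in N$. The condition $Y_{k\sigma}=\nu(k)$ says $|\hat\varphi|^2=n$, which fixes $\varphi$ up to a phase.

Finally, let $\hat v\le0$ and $\varphi\in N$. Replacing $\hat\varphi$ by $|\hat\varphi|$ does not increase the quadratic form, so
$$K(k)|\hat\varphi(k)|=\tfrac12\int_L|\hat v(k-\cdot)|\,|\hat\varphi|.$$
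By the generation hypothesis, $\hat\varphi$ vanishes either everywhere or nowhere. So $\dim N\le1$. Odd functions have $\hat\varphi(0)=0$, so $d_-=0$. ∎

## 4. Proof of Theorem 2

Now $V=-U$. Let $\rho,K,n,N,\varphi_j$ refer to $L=\infty$, and let $\rho_L,K_L,n_L$ refer to the stable profile on the torus.

### 4.1 The infinite-volume limit

By (7), $\rho$ is smooth. We claim that $\inf K>0$. Only $T=0$ needs an argument. If the radial function $\rho\ge0$ vanished on the Fermi sphere $k^2=\mu$, then $K\le C|\xi|$ near that sphere. On the other hand, $U\le K$ gives $|\widehat{U\varphi}(k_0)|^2\le\|U\|_1\langle\varphi,K\varphi\rangle$ for all $\varphi$. By duality,
$$\int|\hat U(k-k_0)|^2K(k)^{-1}dk<\infty .$$
For $k_0$ on the Fermi sphere this is a contradiction.

It follows that $B=U^{1/2}K^{-1}U^{1/2}\le1$ is compact. The map $\varphi\mapsto U^{1/2}\varphi$ identifies $N$ with $\ker(1-B)$ and preserves parity. In particular we may take finitely many $\varphi_j$.

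For $L>2R$, let
$$B_L=\int_LK(k)^{-1}\,|U^{1/2}e^{ik\cdot}\rangle\langle U^{1/2}e^{ik\cdot}|$$
be the corresponding torus operator. Then $B_L\to B$ in norm. Indeed, momenta $|k|>k_1$ contribute at most $u\sup_{|k|>k_1}K^{-1}$, and the rest is a Riemann sum. Consequently
$$K-U\ge-o(1)\quad\text{on the torus}.\tag{9}$$
For $\varphi\in N$, let $\tilde\varphi$ be the torus function with Fourier coefficients $\hat\varphi(k)$. With $\psi=U^{1/2}\varphi$,
$$\langle\tilde\varphi,(K-U)\tilde\varphi\rangle=\langle\psi,(B_L-B_L^2)\psi\rangle\to0.\tag{10}$$

**Lemma 5.** For large $L$, the dimensions $d_\pm$ on the torus are at most those for $L=\infty$. If $\rho$ has an adapted $A$ such that the entries of $\check A$ lie in $N$, then $e_L$ and $e^{\rm ti}_L$ both converge to $\mathcal D_\infty(\rho)$.

*Proof.* From $\int_L|\xi|n_L\le\int_LK_Ln_L\le u\int_Ln_L$ and $n_L\le\frac14$ we get $\int_Ln_L\le C$. So (7) extends $\rho_L$ to $\mathbb R^3$, with uniform bounds on it and its gradient.

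Test $K_L-U\ge0$ on the $\tilde\varphi_j$ and use (10). Test (9) on the functions representing $n_L$. Adding the two inequalities gives
$$\int_L(K_L-K)(n_L-n)\le o(1).$$
The integrand is nonnegative. Off the Fermi sphere it vanishes only where $\rho_L=\rho$. By equicontinuity, $\rho_L\to\rho$ locally uniformly, so $K_L^{-1}\to K^{-1}$ uniformly. The torus operators $U^{1/2}K_L^{-1}U^{1/2}$ therefore converge to $B$ in norm. In each parity sector the multiplicity of the eigenvalue $1$ is upper semicontinuous, which proves the first claim.

For the second claim, apply Lemma 4 with $\rho$ restricted to $\Lambda^*$. By (3), (6) and (9), $e_L\ge\mathcal D_L(\rho)-o(1)$. By (4) and (10), $e^{\rm ti}_L\le\mathcal D_L(\rho)+o(1)$. The integrand of $\mathcal D_L(\rho)$ is continuous and $O(|k|^{-6})$, so its Riemann sums converge. ∎

### 4.2 Strictly decreasing wells

We show that $d_+\le1$ and $d_-\le3$ for $L=\infty$. Lemma 5, Theorem 1 and the construction of $A$ in Section 3 then give all the assertions about these wells. The space $N$ splits into angular momentum sectors.

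**Only angular momenta 0 and 1 occur.** Let $\varphi\in N$ have $\hat\varphi=f(|k|)Y_{m+1}(k/|k|)$, with $m\ge1$ and a normalized spherical harmonic of degree $m+1$. Define $\varphi_-$ by replacing $Y_{m+1}$ with $Y_{m-1}$. This leaves the expectation of $K$ unchanged.

Up to constants of equal modulus, the radial parts of $\varphi$ and $\varphi_-$ are $w_+$ and $w_-$, where
$$w_\pm(r)=\int_0^\infty j_{m\pm1}(pr)f(p)p^2dp,\qquad w(r)=\int_0^\infty j_m(pr)f(p)p\,dp.$$
The integrals converge absolutely because $\hat\varphi=\widehat{U\varphi}/K\in L^1$. The recurrences for spherical Bessel functions give $w_-=w'+(m+1)w/r$ and $w_+=-w'+mw/r$. Hence
$$\int_0^r\big(|w_-|^2-|w_+|^2\big)s^2ds=(2m+1)\,r\,|w(r)|^2.$$
Write $U=\int1_{|x|<r}\,d\lambda(r)$. The positive measure $\lambda$ has support $[0,R]$. For some $c>0$,
$$0\le\langle\varphi_-,(K-U)\varphi_-\rangle=-c\int r|w(r)|^2d\lambda(r).$$
So $w=0$ on $[0,R]$. Then $K\varphi=U\varphi=0$, and $\varphi=0$.

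**Each occurs at most once.** Otherwise there is a nonzero $\varphi\in N$, with a fixed harmonic of degree $0$ or $1$, such that $\Delta=U\varphi=K\varphi$ has $\hat\Delta=0$ on the Fermi sphere. Here $\hat\Delta$ is a solid harmonic times an entire function of $k^2$. So $\hat\Delta/\xi$ is entire.

We use the division theorem [13, Theorem 7.3.2]: if $\Delta$ has compact support, $\xi$ is a polynomial and $\hat\Delta/\xi$ is entire, then $\Delta=\xi h$ with $h$ supported in the convex hull of $\operatorname{supp}\Delta$. In our case $h\in H^2$, and
$$\|\Delta\|^2\le u\langle\varphi,U\varphi\rangle=u\langle\Delta,K^{-1}\Delta\rangle\le u\int_\infty\frac{|\hat\Delta|^2}{|\xi|}\le u\|\Delta\|\|h\|.$$
Let $Dh=x\cdot\nabla h+\frac32h$. Integration by parts gives
$$\operatorname{Re}\langle\xi h,Dh\rangle=\|\nabla h\|^2,\qquad\|Dh\|^2=\|x\cdot\nabla h\|^2-\tfrac94\|h\|^2\le R^2\|\nabla h\|^2.$$
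Therefore $\|\nabla h\|\le R\|\Delta\|\le uR\|h\|$. The Poincaré inequality $\|\nabla h\|\ge(\pi/R)\|h\|$ gives $uR^2\ge\pi$. Moreover
$$\mu\|h\|^2=\|\nabla h\|^2-\langle h,\Delta\rangle\le(u^2R^2+u)\|h\|^2.$$
Together these contradict (2).

### 4.3 Square wells

Let $\psi_j=U^{1/2}\varphi_j$. Then $\rho=4u\sum_j|\hat\psi_j|^2$. The even function $r(t)=\rho(t,0,0)$ is nonnegative and integrable, with Fourier transform supported in $[-2R,2R]$. By the Boas–Kac–Krein theorem (see [14]), every such function has the form
$$r=|h|^2,\qquad h(t)=\int_{-R}^Re^{it\tau}\chi(\tau)\,d\tau,\qquad\chi\in L^2.$$
Define a matrix-valued function $\psi$ by $\hat\psi(k)=h(\sigma\cdot k)/(2\sqrt u)$. By finite propagation speed,
$$e^{i\tau\sigma\cdot k}=\cos(\tau|k|)+i\sigma\cdot k\,\frac{\sin(\tau|k|)}{|k|}$$
has Fourier support in $|x|\le|\tau|$. So $\psi$ is supported in $|x|\le R$.

For functions with this support, $\langle\psi,(1-B)\psi\rangle=\int_\infty(1-u/K)|\hat\psi|^2$. This vanishes for our $\psi$, because $|\hat\psi|^2=2\sum_j|\hat\psi_j|^2$ and $B\psi_j=\psi_j$. Hence $B\psi=\psi$. So $A=h(\sigma\cdot k)/(2K)$ is adapted, and the entries of $\check A$ lie in $N$. Lemma 5 completes the proof. ∎

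## 5. Proof of Theorem 3

We construct a potential with five pairing channels, all of which are needed to reach the lower bound (3). Using them together requires anticommuting matrices. A single-momentum state has only $2\times2$ spin matrices available, and these do not suffice. A modulated state can build larger matrices from nearby patches of the Fermi sphere.

### 5.1 A one-dimensional model

On $\mathbb R$, write $s$ for position and $t$ for momentum. For $a=1,\dots,5$ let $\tau_a(s)=(2^a-|s|)_+$, so that $\hat\tau_a(t)=2(1-\cos2^at)/t^2$. For small $\epsilon>0$ define
$$r=\sum_a\hat\tau_a^2,\qquad K=\sqrt{t^2+\epsilon^2r},\qquad\hat\phi_a=\frac{\epsilon\hat\tau_a}{2K},\qquad n=\sum_a\hat\phi_a^2,\qquad g=\frac12\Big(1-\frac tK\Big).$$
These agree with (1) for $T=0$, $\xi=t$ and $\rho=\epsilon^2r$. We have $K\ge c(1+|t|)$ and $n\le C(1+|t|)^{-6}$.

Put $f_a=K^{1/2}\hat\phi_a$. For a potential $w(s)$, let $B(w)=K^{-1/2}wK^{-1/2}$, acting on $L^2(\mathbb R,dt)$. Since $K^{-1}\in L^2$, its Hilbert–Schmidt norm is at most $C\|w\|_2$.

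**Lemma 6.** For small $\epsilon$ there are bounded functions $W_a\ge0$, supported in $[0,4^a]$ and continuous there, such that $w_{a,\theta}(s)=W_a(s^2+\theta)$ has the following properties.

- $B(w_{a,0})$ has largest eigenvalue $1$. It is simple, with eigenvector $f_a$.
- $\|B(w_{a,\theta})\|<1$ for every $\theta\ne0$.

*Proof.* Let $G(s)$ be the convolution kernel of $K^{-1}$, and let $m=\epsilon\sqrt{r(0)}$. Since $|r(t)-r(0)|\le C\min(t^2,1)$,
$$\big|K^{-1}-(t^2+m^2)^{-1/2}\big|\le\frac{C\epsilon^2\min(t^2,1)}{t^2\max(m,|t|)},$$
with $C$ independent of $\epsilon$. The integral of the right side against $1+|t|$ is $O(\epsilon)$. So, with the modified Bessel function $\mathsf K_0$,
$$G(s)=\pi^{-1}\mathsf K_0(m|s|)+O(\epsilon),$$
where the error is measured in $C^1(\mathbb R)$.

The function $\mathsf K_0$ is positive and decreasing. As $z\downarrow0$ it satisfies $\mathsf K_0(z)=-\ln z+\text{const}+o(1)$ and $z\mathsf K_0'(z)\to-1$. For small $\epsilon$, it follows that $G$ is positive and decreasing on $(0,128]$, and $|G(s)|\le G(64)$ for $s\ge128$. Hence
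$$|G(s)|\le G^\sharp(s):=G(\min(|s|,64)).$$

On $[-2^a,2^a]$ the same asymptotics give $G*\tau_a=\pi^{-1}4^a\ln(1/\epsilon)+O(1)$. They also give $(G*\tau_a)'=O(1)$, because $\int\tau_a'=0$. Define $w_a=\tau_a/(G*\tau_a)$ on this interval, and $w_a=0$ outside it. For small $\epsilon$, $w_a$ is nonnegative, even, and strictly decreasing on $[0,2^a]$. Set $W_a(z)=w_a(\sqrt z)$ for $z\ge0$, and $W_a(z)=0$ for $z<0$.

Since $\phi_a=\frac\epsilon2G*\tau_a$, we have $K\phi_a=w_a\phi_a$. So the operator $\sqrt{w_a}K^{-1}\sqrt{w_a}$ on $L^2(-2^a,2^a)$ has the positive eigenfunction $\sqrt{w_a}\phi_a$, with eigenvalue $1$. Its kernel is strictly positive. The Perron–Frobenius theorem gives the first claim.

Let $w=w_{a,\theta}$ with $\theta\ne0$. If $\{w_a>\lambda\}=(-l,l)$ with $l>0$, then $\{w>\lambda\}=\{0\le s^2+\theta<l^2\}$ has measure less than $2l$. So the symmetric decreasing rearrangement $w^*$ satisfies $w^*\le w_a$ and $w^*\ne w_a$.

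The Brascamp–Lieb–Luttinger inequality [15] says that rearranging all factors does not decrease the integral of a product of nonnegative functions of linear forms. Apply it to
$$\iint|f(s)|\sqrt{w(s)}\;G^\sharp(s-s')\sqrt{w(s')}\,|f(s')|\,ds\,ds',$$
treating the constant part of $G^\sharp$ separately. Since $G^\sharp=G$ on $[-64,64]$, we get $\|B(w)\|\le\|B(w^*)\|$.

Finally, $B(w^*)\le B(w_a)$, and $\int(w_a-w^*)\phi_a^2>0$. The first claim and compactness give $\|B(w^*)\|<1$. ∎

Fix such an $\epsilon$. Let $\Pi$ be the orthogonal projection in $L^2(\mathbb R,dt)$ onto the span of $f_1,\dots,f_5$.

**Lemma 7.** There is $c_0>0$ such that every $f\in L^2(\mathbb R;\mathbb C^{2\times2})$ satisfies
$$\|(1-\Pi)f\|^2+\int_{-1}^1|K^{-1}ff^*-n|^2dt\ge c_0(1+\|f\|^2).$$

*Proof.* Suppose the ratio of the left side to $1+\|f\|^2$ tends to zero along a sequence $f^{(i)}$. Put $\lambda_i=(1+\|f^{(i)}\|^2)^{-1/2}$. Since $\Pi$ has finite rank, along a subsequence $\lambda_i\to\lambda$ and $\lambda_if^{(i)}\to f=\sum_aC_af_a$, with $2\times2$ matrices $C_a$. Moreover $\lambda^2+\|f\|^2=1$, and
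$$\sum_{a,b}C_aC_b^*\,\hat\phi_a\hat\phi_b=\lambda^2\sum_a\hat\phi_a^2\quad\text{on }(-1,1).$$
Up to a common factor, the products $\hat\phi_a\hat\phi_b$ with $a\le b$ are trigonometric polynomials of the distinct degrees $2^a+2^b$. They are therefore linearly independent, and
$$C_aC_b^*+C_bC_a^*=2\lambda^2\delta_{ab}.$$
If $\lambda=0$, then $f=0$, which is impossible. If $\lambda>0$, the four matrices $X_a=\lambda^{-2}C_aC_5^*$, $a\le4$, satisfy $X_aX_b+X_bX_a=-2\delta_{ab}$. They are then traceless and linearly independent. But the traceless $2\times2$ matrices have dimension three. ∎

### 5.2 The potential

The compact operators $B(w_{a,\theta})$ are norm continuous in $\theta$ and tend to $0$ as $|\theta|\to\infty$. For $\theta$ near $0$, the top eigenprojection is within $c_0/2$ of the projection onto $f_a$, and the rest of the spectrum stays away from $1$. For all other $\theta$, the norm stays away from $1$ by Lemma 6. So there is $0<\delta\le\frac12\inf K$ with
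$$1-B(w_{a,\theta})\ge\delta(1-\Pi-c_0/2)\qquad\text{for all }a,\theta.$$
Set
$$\zeta=\frac{\delta c_0}{8\big(1+\sum_a\|f_a\|^2\big)}.$$

For $h$ supported in a fixed bounded interval, Hölder's inequality gives
$$\int|h(s^2+\theta)|^2ds=\int_0^\infty|h(z+\theta)|^2z^{-1/2}dz\le C\|h\|_6^2.$$
The left side also tends to $0$ as $|\theta|\to\infty$. Choose $0\le\tilde W_a\in C_c^\infty(-1,4^a+1)$ close to $W_a$ in $L^6$. Then choose $Z$ large and define
$$U(x)=\sum_{a=1}^5\tilde W_a(|x|^2-aZ).$$

Let $U_b(s)=U(s,b,0)$ and $\beta_a=\sqrt{aZ}$. For each $b$, at most one $a$ has $|b^2-aZ|<Z/2$. We can therefore make the choices so that every $B(U_b)$ is within $\zeta$ of some $B(w_{a,\theta})$, and $B(U_{\beta_a})$ is within $\zeta$ of $B(w_{a,0})$. This gives
$$B(U_b)-\delta\Pi\le\lambda_*:=1-\delta+\delta c_0/2+\zeta\qquad\text{for all }b,\tag{11}$$
$$\langle f_a,B(U_{\beta_a})f_a\rangle\ge(1-\zeta)\|f_a\|^2.\tag{12}$$

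Divide energies and temperature by $2\kappa$. The model of Theorem 3 becomes
$$\xi(k)=\frac{k^2-\kappa^2}{2\kappa},\qquad V=-U.$$
Until Section 5.5 we take $T=0$. We use the profile $\rho(k)=\epsilon^2r(\xi(k))$. The corresponding $K,g,n$ are the one-dimensional functions evaluated at $t=\xi(k)$. Let $\Sigma$ be the sphere of radius $\kappa$.

### 5.3 Lower bound for single-momentum states

Use the coordinates $t=\xi(k)$ and $y=\kappa k/|k|\in\Sigma$. Then $dk=j\,dt\,dy$, where $j=\sqrt{1+2t/\kappa}$. Multiplication by $j^{1/2}$, followed by extension by zero, embeds $L^2(\mathbb R^3,dk)$ isometrically in $L^2(\mathbb R\times\Sigma)$. Let $\mathbf B_\kappa$ be the image of the operator $K^{-1/2}UK^{-1/2}$, and let $\Pi$ act in the variable $t$.

**Lemma 8.** For large $\kappa$, $\mathbf B_\kappa-\delta\Pi\le\lambda_*+\zeta$.

*Proof.* Replace $K^{-1/2}$ by a uniformly close continuous function $\omega(t)$ of compact support. This changes $\mathbf B_\kappa$ and all $B(U_b)$ by an arbitrarily small amount in norm, uniformly in $\kappa$ and $b$. The kernel of $\mathbf B_\kappa$ becomes
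$$(2\pi)^{-3}(j^{1/2}\omega)(t)\,\hat U(k-k')\,(j^{1/2}\omega)(t').$$
It is compactly supported in $t,t'$ and bounded by $C(1+|y-y'|)^{-4}$, uniformly for large $\kappa$.

For $z\in\Sigma$, let $\chi_z$ be the indicator of the cap $\{y\in\Sigma:|y-z|<\ell\}$, whose area is $\pi\ell^2$. The overlap $(\pi\ell^2)^{-1}\int_\Sigma\chi_z(y)\chi_z(y')dz$ differs from $1$ by at most $2|y-y'|/\ell$. Since $\Pi$ commutes with $\chi_z$, Schur's test gives
$$\Big\|\mathbf B_\kappa-\delta\Pi-\frac1{\pi\ell^2}\int_\Sigma\chi_z(\mathbf B_\kappa-\delta\Pi)\chi_z\,dz\Big\|\le\frac C\ell.$$

Fix $\ell$, and map the cap to a flat disc by Lambert's equal-area projection. As $\kappa\to\infty$, the kernel of $\chi_z\mathbf B_\kappa\chi_z$ converges uniformly to
$$(2\pi)^{-3}\omega(t)\,\hat U(t-t',y-y')\,\omega(t'),$$
restricted to the disc. The convergence holds in operator norm, and it is uniform in $z$ by rotation invariance.

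On $\mathbb R\times\mathbb R^2$, the Fourier transform in $y$ turns this flat operator into the direct integral of $\omega U_{|b|}\omega$ over $b\in\mathbb R^2$. So (11) bounds each localized operator by $\lambda_*$, up to arbitrarily small errors. Choose first $\omega$, then $\ell$, then $\kappa$. ∎

Let $M$ be a single-momentum state and let $A=\hat\alpha_q$. Then $\alpha\alpha^*$ is the multiplier $AA^*\le\frac14$. The identity
$$\alpha\alpha^*-n=(g-\tfrac12)^2-(\gamma-\tfrac12)^2-Y$$
gives $\|\alpha\alpha^*-n\|_2^2\le2\|\gamma-g\|_2^2+2\operatorname{Tr}Y$. Since $K\ge2\delta$, (3) yields
$$L^{-3}F_L(M)-\mathcal D_L(\rho)\ge I_L(A):=\langle\check A,(K-U)\check A\rangle+\delta\int_L1_{|\xi|\le1}|AA^*-n|^2.$$

We first let $L\to\infty$ at fixed $\kappa$. An upper bound on $I_L(A)$ bounds $\int_LK|A|^2$, because $AA^*\le\frac14$. For such $A$, extend $A$ to be constant on lattice cells. Then $I_\infty(A)=I_L(A)+o(1)$, uniformly in $A$. For the kinetic term this follows from the uniform continuity of $\ln K$. For the interaction it follows from Schur's test, since $\hat U$ is a Schwartz function. The last term has a bounded integrand on a bounded shell, and $n$ is continuous.

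It remains to bound $I_\infty(A)$. Put $f_y(t)=(jK)^{1/2}A$, extended by zero. On $|t|\le1$ we have $j=1+O(1/\kappa)$. Lemmas 8 and 7 give
$$
\begin{aligned}
(2\pi)^3I_\infty(A)&\ge\int_\Sigma\Big[\delta\|(1-\Pi)f_y\|^2+\delta\int_{-1}^1|K^{-1}f_yf_y^*-n|^2dt-\Big(\frac{\delta c_0}2+2\zeta\Big)\|f_y\|^2-\frac C\kappa\Big]dy\\
&\ge\Big(\delta c_0-\frac C\kappa\Big)|\Sigma|.
\end{aligned}
$$
So for large $\kappa$,
$$\liminf_{L\to\infty}\big(e_L^{\rm one}-\mathcal D_L(\rho)\big)\ge\frac{\delta c_0}2\,\frac{|\Sigma|}{(2\pi)^3}.\tag{13}$$

### 5.4 A modulated singlet state

Let $N_0=2^{10}$. The matrices $\Gamma_i=\sigma_3^{\otimes(i-1)}\otimes\sigma_1\otimes1^{\otimes(10-i)}$, $1\le i\le10$, are real symmetric anticommuting involutions of size $N_0$. In this section we let $L\to\infty$, then $\kappa\to\infty$, and then a new parameter $\ell\to\infty$.

**Rows of cubes.** Let $P$ be a cube of side $\ell$ centred at $z\in\Sigma$, with edges along an orthonormal frame $e_0=z/\kappa$, $e_1$, $e_2$. A *row* consists of the cubes $P+i(\ell+1)e_2$, $0\le i<N_0$.

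Cut the northern hemisphere into latitude bands of width $\ell+1$, and cut these into pieces of length $N_0(\ell+1)$. Discard the leftovers and the bands within distance $\sqrt\kappa$ of the pole. The discarded area is $O(\kappa)$. As $\kappa\to\infty$, the radial cones over the remaining pieces converge near $\Sigma$ to rectangular prisms, uniformly. So each cone contains a row, with a positive margin.

Add the reflections of these rows under $k\mapsto-k$. This gives $(1+o(1))|\Sigma|/(\ell+1)^2$ disjoint cubes. In each northern row, replace the step $(\ell+1)e_2$ by a nearest vector $q\in\Lambda^*$, and adjust the reflected row accordingly. For large $L$ the cubes remain disjoint.

**The state.** In a northern row, for $k\in P$, put $t=(k-z)\cdot e_0$ and
$$\mathcal A(k)=\sum_{a=1}^5\hat\phi_a(t)\big[\cos(\beta_a\,k\cdot e_1)\,\Gamma_{2a-1}+\sin(\beta_a\,k\cdot e_1)\,\Gamma_{2a}\big].$$
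Then $\mathcal A(k)^2=n(t)$. For $k\in P\cap\Lambda^*$, define in the plane-wave basis
$$\alpha^s(k+iq,\,k+i'q)=\mathcal A(k)_{ii'},\qquad\gamma^s(k+iq)=g(t),$$
where $\gamma^s$ is diagonal. Extend these by $\alpha^s(-k,-k')=\alpha^s(k,k')$ and $\gamma^s(-k)=\gamma^s(k)$. All other entries of $\alpha^s$ vanish, and $\gamma^s=1_{\xi<0}$ outside the cubes.

The operator $\alpha^s$ has a real symmetric kernel in position space. It commutes with $\gamma^s$, and $(\alpha^s)^2=\gamma^s-(\gamma^s)^2$. So $\gamma^s\otimes1$ and $\alpha^s\otimes J$ define a singlet state $M$, which is a projection. Equality in (3) gives
$$\tfrac12\big(L^{-3}F_L(M)-\mathcal D_L(\rho)\big)=\int_LK(\gamma^s-g)^2+\int_LK\gamma^s(1-\gamma^s)-L^{-6}\sum_{k,p}\hat U(p)\Omega(k,p),\tag{14}$$
where
$$\Omega(k,p)=\sum_{k'}\alpha^s(k+p,k'+p)\,\alpha^s(k,k').$$

**The energy.** Divide (14) by $|\Sigma|/(2\pi)^3$ and take the three limits. On every cube, $\xi-t\to0$ uniformly after the first two limits.

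*The first term tends to $0$.* Its integrand tends to zero on the cubes. Outside them it is at most $4Kn^2$. The normalized integral of $Kn^2$ tends to $\int Kn^2dt$ both over $\mathbb R^3$ and over the cubes, so the outside contributes nothing.

*The second term tends to* $\int Kn\,dt=\sum_a\|f_a\|^2$.

*The interaction sum.* For $i\ne i'$, the product $\Gamma_i\Gamma_{i'}$ is antisymmetric and has zero diagonal. So if $k$ and $k+p$ lie in the same northern cube,
$$\Omega(k,p)=\sum_a\hat\phi_a(t)\,\hat\phi_a(t+p\cdot e_0)\cos(\beta_a\,p\cdot e_1).\tag{15}$$
The southern cubes contribute equally, by reflection.

For every $p$, both sides of (15) are bounded by $\frac12\sqrt{n(t)}$, by Cauchy–Schwarz. Let $h(k)$ be the distance from $k$ to the boundary of its cube. Using (15) for all $p$ changes $L^{-3}\sum_p\hat U(p)\Omega(k,p)$ by at most $C\sqrt{n(t)}/(1+h(k))$. This error is negligible: since $\sqrt n\in L^1(\mathbb R)$, dominated convergence gives
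$$\ell^{-2}\int_P\frac{\sqrt{n(t)}}{1+h(k)}\,dk\to0.$$
Finally,
$$\int\frac{dp}{(2\pi)^3}\,\hat U(p)\,\hat\phi_a(t+p\cdot e_0)\cos(\beta_a\,p\cdot e_1)=\widehat{U_{\beta_a}\phi_a}(t).$$
So the normalized interaction sum tends to $\sum_a\langle f_a,B(U_{\beta_a})f_a\rangle$.

By (12), the normalized limit of (14) is at most $\zeta\sum_a\|f_a\|^2\le\delta c_0/8$. Fixing a large $\ell$, we obtain for all large $\kappa$
$$\limsup_{L\to\infty}\big(e_L^{\rm sing}-\mathcal D_L(\rho)\big)\le\frac{\delta c_0}3\,\frac{|\Sigma|}{(2\pi)^3}.\tag{16}$$

### 5.5 Conclusion

Since $|\Sigma|=4\pi\kappa^2$, (13) and (16) give a gap of at least $c\kappa^2$ at $T=0$, for all large $L$.

The entropy is nonnegative, so $e_L^{\rm sing}(T)\le e_L^{\rm sing}(0)$. For $0\le T\le1$,
$$F_L|_T=(1-T)F_L|_{T=0}+T\,F_L|_{T=1}.$$
By (6) and $e_L^{\rm one}(0)\le0$, this gives $e_L^{\rm one}(T)\ge e_L^{\rm one}(0)-C_\kappa T$, uniformly in large $L$. So half of the gap survives for small $T$. Multiplying energies by $2\kappa$ proves Theorem 3. ∎

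## References

1. X. Chen, J. Wu, Z. Zhang, *Derivation of BCS functionals and gap equations from quantum many-body fermionic system*, arXiv preprint, November 2026.
2. R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, *Microscopic derivation of Ginzburg–Landau theory*, J. Amer. Math. Soc. 25 (2012).
3. C. Hainzl, R. Seiringer, *The BCS functional of superconductivity and its mathematical properties*, arXiv:1511.01995.
4. A. Deuchert, A. Geisinger, C. Hainzl, M. Loss, *Persistence of translational symmetry in the BCS model with radial pair interaction*, Ann. Henri Poincaré 19 (2018), 1507–1527.
5. B. Roos, *Linear criterion for an upper bound on the Bardeen–Cooper–Schrieffer critical temperature*, arXiv:2407.00796.
6. C. Hainzl, R. Seiringer, *Critical temperature and energy gap for the BCS equation*, arXiv:0801.4159.
7. J. Henheik, A. B. Lauritsen, *Universal behavior of the BCS energy gap*, arXiv:2312.11310.
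8. D. F. Agterberg et al., *The physics of pair density waves*, arXiv:1904.09687.
9. Z. Wu, Z.-Q. Wan, S. H. Simon, *Exactly solvable pair-density wave in topological flat bands from magnetic translation symmetries*, arXiv:2606.25038.
10. V. Bach, E. H. Lieb, J. P. Solovej, *Generalized Hartree–Fock theory and the Hubbard model*, J. Stat. Phys. 76 (1994).
11. R. Balian, N. R. Werthamer, *Superconductivity with pairs in a relative p wave*, Phys. Rev. 131 (1963).
12. B. S. Tsirelson, *Quantum generalizations of Bell's inequality*, Lett. Math. Phys. 4 (1980).
13. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
14. W. Ehm, T. Gneiting, D. Richards, *Convolution roots of radial positive definite functions with compact support*, Trans. Amer. Math. Soc. 356 (2004), 4655–4685.
15. H. J. Brascamp, E. H. Lieb, J. M. Luttinger, *A general rearrangement inequality for multiple integrals*, J. Funct. Anal. 17 (1974).
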